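\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Global weak solutions of the pressureless Euler system with a maximal
  density constraint in several dimensions}
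\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We prove that the pressureless Euler system with the constraints
  $\rho\le1$, $p\ge0$, $(1-\rho)p=0$ has a global weak solution on the torus of
  dimension $d\ge2$ for every initial state of finite energy and mean density
  less than one. The pressure is scalar, and the exclusion relation holds almost
  everywhere. The energy is constant for positive times and exceeds the
  initial one by an arbitrarily small amount. For a dense set of initial states,
  and for an open and dense set of smooth uncongested states, there is no
  excess at all. The proof combines a pressure estimate, obtained by
  differentiating a Wasserstein distance twice, with convex integration.
  \medskip

  \noindent\textit{2020~Mathematics Subject Classification:}
  35Q31, 35D30, 35L87, 49Q22
\end{abstract}

\section{Introduction}

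Dense crowds and suspensions cannot be compressed beyond a packing density.
Hard congestion models express this by the constraint $\rho\le1$ and by a
pressure which acts only where the constraint is saturated;
see~\cite{PerrinSurvey} for a survey. Without inertia, such models can be solved
by projections in the Wasserstein space~\cite{MRS,DMS}. With inertia, the basic
model is the system
\begin{equation}
  \label{eq:main}
  \begin{cases}
    \partial_t\rho+\dv(\rho u)=0,\\
    \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,\\
    0\le\rho\le1,\quad p\ge0,\quad (1-\rho)p=0,
  \end{cases}
\end{equation}
which goes back to Bouchut, Brenier, Cortes and Ripoll~\cite{BBCR}. It couples
free flight in $\{\rho<1\}$ with an ideal incompressible fluid in $\{\rho=1\}$.

In dimension one, global weak solutions were constructed by
Berthelin~\cite{Ber02}; see also~\cite{BP,Perrin26}. In higher dimensions
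existence is known when viscosity is added~\cite{LM,PZ}. The closest inviscid
result is due to Berthelin~\cite{Ber17}, who moves blocks along one coordinate
axis at a time. This splitting produces a separate multiplier for each axis,
that is, a diagonal stress in place of a scalar pressure. Maury and
Preux~\cite{MauryPreux} proposed a transport--projection scheme
for~\eqref{eq:main} and studied it numerically. To our knowledge, the existence
of weak solutions of~\eqref{eq:main} for general data has remained open for
$d\ge2$. The energy gives no compactness and no bound on $p$, and the product
$\rho p$ has no evident meaning in a weak limit.

For Euler equations without unilateral constraints, convex integration can
replace compactness. It provides solutions with an initial jump of the
energy~\cite{Wie}, solutions without a jump for dense sets of
data~\cite{SW,CVY} and, very recently, solutions without a jump for all
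incompressible data~\cite{Adm}. These constructions pass through regular
subsolutions. In our case regularization spreads the pressure over the set
$\{\rho<1\}$ and so violates the exclusion relation. The purpose of this paper
is to solve the existence problem by estimating this violation and then
repairing it.

We work on $\T=\R^d/\mathbb Z^d$ and write $m=\rho u$. A \emph{state} is a pair
$z=(\rho,m)$ such that
\[
  0\le\rho\le1,\qquad 0<\int\rho<1,\qquad K(z):=\int\frac{|m|^2}{2\rho}<\infty .
\]
Here $m=0$ on $\{\rho=0\}$, and $0/0=0$. The admissible pressure impulses form
the cone
\[
  \cN(\rho)=\{q\in H^1(\T)\;\colon\; q\ge0,\ (1-\rho)q=0\text{ a.e.}\}.
\]

\begin{definition}
  \label{def:sol}
  A triple $(\rho,m,P)$ is called a global weak solution of~\eqref{eq:main}
  with initial state $z_0=(\rho_0,m_0)$ if
  \begin{itemize}
  \item $\rho\colon[0,\infty)\to L^2(\T)$ is weakly continuous,
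    $z(t)=(\rho(t),m(t))$ is a state for a.e. $t$, and $K(z(\cdot))$ is
    essentially bounded;
  \item $P=\pi\,dt\,dx+\sum_j\delta_{t_j}\otimes q_j\,dx$ is a locally finite
    measure on $[0,\infty)\times\T$, where the sum is at most countable,
    $q_j\in\cN(\rho(t_j))$, $\pi\ge0$, and $(1-\rho)\pi=0$ a.e.;
  \item with $S=m\otimes m/\rho$, the identities
    \begin{equation}
      \label{eq:weak}
      \begin{aligned}
        \iint(\rho\,\partial_t\varphi+m\cdot\nabla\varphi)
        &=-\int\rho_0\,\varphi(0),\\
        \iint(m\cdot\partial_t\xi+S:\nabla\xi)+\iint\dv\xi\,dP
        &=-\int m_0\cdot\xi(0)
      \end{aligned}
    \end{equation}
    hold for all smooth $\varphi$, $\xi$ with compact support in
    $[0,\infty)\times\T$.
  \end{itemize}
\end{definition}

The terms $q_j$ describe impacts. An inelastic impact turns a state
$z=(\rho,m)$ into $z^+=(\rho,m-\nabla q)$, where $q\in\cN(\rho)$ minimizes the
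kinetic energy (Lemma~\ref{lem:impact}). In particular, $K(z^+)\le K(z)$.

\begin{theorem}
  \label{thm:main}
  Let $d\ge2$. The following assertions hold.
  \begin{enumerate}
  \item[$(1)$] For every state $z_0$ and every number $E>K(z_0^+)$ there is a
    global weak solution with $K(z(t))=E$ for a.e. $t>0$.
  \item[$(2)$] For every state $z_0$ and every $\epsilon>0$ there is a global
    weak solution whose energy coincides a.e. with a nonincreasing function
    $E(\cdot)$ such that $E\le K(z_0)+\epsilon$ and $E(t)=K(z_0)$ for
    $t\ge\epsilon$.
  \item[$(3)$] If $z_0^+\ne z_0$, there is a global weak solution with
    $K(z(t))=K(z_0)$ for a.e. $t>0$. Such states are dense for the strong
    convergence of $(\rho,m/\sqrt\rho)$ in $L^2$.
  \item[$(4)$] The set of smooth states with $0<\rho_0<1$ has a
    $C^\infty$-open and dense subset with the following property. For each $z_0$
    in it, the classical solution reaches density one in finite time and
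    extends to a global weak solution with $K(z(t))=K(z_0)$ for a.e. $t>0$.
  \end{enumerate}
\end{theorem}

We do not prove that \emph{every} state admits a solution with
$K(z(t))\le K(z_0)$ for a.e. $t>0$. Nor do we claim uniqueness, a local energy
inequality, or a particular collision law.

The proof has three parts. First, we show that a smooth flow with a nonnegative
Reynolds stress can be turned into a weak solution even if it violates the
exclusion relation, at an energy cost of at most $4d\int p(1-\rho)$. To do so,
we split the fluid into thin saturated layers, which carry the pressure, and
rarefied layers, in which velocity oscillations carry the same stress. Second,
we approximate~\eqref{eq:main} by gases with stiff pressure laws and smooth the
limit by averaging over Galilean boosts and time dilations. A Wasserstein
estimate shows that the cost of this smoothing is small for a short time.
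Third, since this time does not depend on the smoothing scale, the local pieces
can be concatenated with an arbitrarily small total error.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} fixes the notation
and collects standard facts. Section~\ref{sec:sub} contains the pressure
estimate and the construction of subsolutions. Assertions~(1) and~(3) are proved
in Section~\ref{sec:existence}, assertions~(2) and~(4) in
Section~\ref{sec:energy}. Two auxiliary constructions are given in the
appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

\begin{tabular}{p{.13\textwidth}p{.78\textwidth}}
  $\int f$, $\|f\|_q$ & the integral over $\T$ and the norm of $L^q(\T)$\\
  $M$ & the total mass $\int\rho\in(0,1)$\\
  $W_2$ & the quadratic Wasserstein distance on $\T$\\
  $\wto$ & convergence in the sense of distributions on $\T$\\
  $A\ge B$ & the order of symmetric matrices as quadratic forms\\
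  $\cR f$ & the matrix $\nabla g+\nabla g^{T}-(\dv g)\Id$, where
            $g=\Delta^{-1}f$ and $\int f=0$\\
  $C$ & a constant depending only on $d$, which may change from line to line
\end{tabular}
\medskip

Note that $\dv\cR f=f$. The map $(\rho,m)\mapsto m\otimes m/\rho$ is convex and
positively homogeneous, hence subadditive. The functional $K$ is weakly lower
semicontinuous, and $\|m\|_2^2\le2K(z)$ for every state.

\subsection{The Monge--Amp\`ere equation}

Let $\sigma>0$ be smooth and $\int\sigma=1$. By~\cite{CE}, there is a unique
smooth periodic function $\phi$ of zero mean such that
\begin{equation}
  \label{eq:MA}
  \Id+D^2\phi>0,\qquad \det(\Id+D^2\phi)=\sigma,
\end{equation}
and $W_2^2(\sigma,1)=\int\sigma|\nabla\phi|^2$. If $\sigma$ depends smoothly on
time, so does $\phi$, by the implicit function theorem. The Benamou--Brenier
formula, applied to the linear interpolation between $\sigma$ and $1$, shows for
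any $\sigma\in L^1$ that
\begin{equation}
  \label{eq:BB}
  \sigma=1+\dv\xi\ge\tfrac12\quad\Longrightarrow\quad
  W_2(\sigma,1)\le\sqrt2\,\|\xi\|_2 .
\end{equation}

\subsection{Projecting momenta}

The following projection is the one used in~\cite{MRS,MauryPreux}.

\begin{lemma}
  \label{lem:impact}
  For any state $z$, the function $q\mapsto K(\rho,m-\nabla q)$ has a unique
  minimizer on $\cN(\rho)$. The resulting state satisfies $(z^+)^+=z^+$.
\end{lemma}
\begin{proof}
  Every $q\in\cN(\rho)$ vanishes, together with its gradient, a.e. on
  $\{\rho<1\}$. This set has positive measure. By Poincar\'e's inequality,
  $\nabla q$ determines $q$, and these gradients form a closed convex cone in
  $L^2$. Since $K(\rho,m-\nabla q)$ differs from $\frac12\|m-\nabla q\|_2^2$ by a
  constant, the minimizer exists and is unique. The last claim follows because
  $\cN(\rho)$ is closed under addition.
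\end{proof}

\subsection{Relaxed flows}

\begin{definition}
  A \textbf{relaxed flow} on a time interval is a distributional solution
  $(\rho,m,S,p)$ of
  \begin{equation}
    \label{eq:lin}
    \partial_t\rho+\dv m=0,\qquad \partial_tm+\dv S+\nabla p=0
  \end{equation}
  such that $\rho,m,p$ are smooth, $S$ is continuous and symmetric, and
  \[
    \rho>0,\qquad \int\rho=M,\qquad S\ge m\otimes m/\rho,\qquad p\ge0 .
  \]
  It is called a \textbf{subsolution} if, in addition, $\rho<1$. The
  \textbf{energy} of a subsolution is
  \[
    \cE(t)=\frac12\int\tr S(t)+4d\int p(t)\,(1-\rho(t)).
  \]
\end{definition}

\section{Subsolutions}
\label{sec:sub}

\subsection{Pressure estimate}

For first order constrained dynamics, one differentiates the squared Wasserstein
distance and uses a one-sided bound on the constraint force~\cite{DMS,MP}. Here
we differentiate twice. As in Serre's compensated integrability~\cite{Serre},
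the inequality $D^2\phi>-\Id$ allows us to handle a nonnegative stress that is
bounded only in $L^1$. The estimate of $\partial_t\phi$ is of the kind used by
Loeper~\cite{Loeper}.

\begin{lemma}
  \label{lem:pressure}
  Let $(\rho,m,S,p)$ be a relaxed flow on $J=[t_1,t_2]$, and let $t_0\in J$.
  Take smooth maps $\varrho\colon\T\to[0,1]$ and $\mu\colon\T\to\R^d$ with
  $\int\varrho=M$ and $\ell:=|J|\,\|\dv\mu\|_\infty\le1$. Put
  \[
    \sigma=1+\tfrac14\big(\rho-\varrho+(t-t_0)\dv\mu\big),\qquad
    j=\tfrac14(m-\mu),\qquad \alpha(t)=\Big(\int\frac{|j|^2}{\sigma}\Big)^{1/2}.
  \]
  Then there is a continuous $\Lambda\colon J\times\T\to[0,1]$ such that
  $\|\Lambda(t)\|_2\le2\|\sigma(t)-1\|_2$ and
  \begin{multline}
    \label{eq:pressure}
    \frac1C\int_J\!\int p(1-\varrho)\le
    \int_J\!\int p\big((1-\rho)_++\ell\big)
    +\int_J\alpha^2\\
    +\int_J\!\int\Lambda\big(\tr S+\|\mu\|_\infty^2\big)
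    +\sum_{i=1}^2\alpha(t_i)\,W_2(\sigma(t_i),1).
  \end{multline}
\end{lemma}
\begin{proof}
  \textbf{1.} We have $\sigma\ge\frac12+\frac\rho4$, $\int\sigma=1$ and
  $\partial_t\sigma+\dv j=0$. Let $\phi(t)$ solve~\eqref{eq:MA}, and put
  $A=\Id+D^2\phi$. The function $D(t)=-\int j\cdot\nabla\phi$, which is the
  derivative of $\frac12W_2^2(\sigma,1)$, satisfies
  $|D|\le\alpha\,W_2(\sigma,1)$ by the Cauchy--Schwarz inequality.

  The cofactor matrix $\sigma A^{-1}$ is divergence free, so
  differentiating~\eqref{eq:MA} in time gives
  $\dv(\sigma A^{-1}\nabla\partial_t\phi)=-\dv j$. Testing with
  $\partial_t\phi$ and using the Cauchy--Schwarz inequality, we get
  \[
    -\int j\cdot\nabla\partial_t\phi
    =\int\sigma A^{-1}\nabla\partial_t\phi\cdot\nabla\partial_t\phi
    \le\int\frac{Aj\cdot j}{\sigma}.
  \]
  Since $\partial_tj=-\frac14\dv(S+p\,\Id)$ and $\int\Delta\phi=0$, it follows
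  that
  \begin{equation}
    \label{eq:D}
    D'\le\alpha^2-\int\Sigma:D^2\phi-\frac14\int p\,\Delta\phi,\qquad
    \Sigma:=\frac14S+\frac18\|\mu\|_\infty^2\Id-\frac{j\otimes j}{\sigma}.
  \end{equation}

  \textbf{2.} Subadditivity and the bound $\sigma\ge\frac\rho4+\frac12$ give
  $j\otimes j/\sigma\le\frac14m\otimes m/\rho+\frac18\mu\otimes\mu$. Thus
  $\Sigma\ge0$. Let $\Lambda\in[0,1)$ be the negative part of the least
  eigenvalue of $D^2\phi$. Then
  \[
    -\Sigma:D^2\phi\le\Lambda\tr\Sigma\le C\Lambda(\tr S+\|\mu\|_\infty^2).
  \]
  Applying $s-\log(1+s)\ge\frac12(s_-)^2$ to the eigenvalues of $D^2\phi$, we
  obtain $\Delta\phi-\log\sigma\ge\frac12\Lambda^2$. Therefore
  \[
    \frac12\int\Lambda^2\le\int(\sigma-1-\log\sigma)\le2\int(\sigma-1)^2 .
  \]

  \textbf{3.} The logarithm is increasing and $2$-Lipschitz on
  $[\frac12,\infty)$, and $\log(1+s/4)\ge s/5$ on $[0,1]$. Hence
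  \[
    \Delta\phi\ge\log\sigma\ge\tfrac15(1-\varrho)
    -\tfrac12\big((1-\rho)_++\ell\big).
  \]
  We insert these bounds in~\eqref{eq:D} and integrate over $J$.
\end{proof}

If $\mu=0$ and $\int\tr S\le B$ on $J$, then $\alpha^2\le B$,
and~\eqref{eq:pressure} yields
\begin{equation}
  \label{eq:crude}
  \frac1C\int_J\!\int p(1-\varrho)\le\int_J\!\int p(1-\rho)_++B|J|
  +\sqrt B\,\sum_{i=1}^2W_2\big(1+\tfrac14(\rho(t_i)-\varrho),1\big).
\end{equation}
Since $W_2\le\sqrt d$, the choice $\varrho\equiv M<1$ bounds the total mass of
the pressure.

\subsection{Soft approximation}

Fix $\kappa\in(0,1]$ and put $\cH(z)=K(z)+\kappa\int\rho^2$. The second term will
control oscillations of the density.

\begin{lemma}
  \label{lem:soft}
  For any state $z_0$ there are relaxed flows $(\rho_n,m_n,S_n,p_n)$, $n\ge2$,
  on $[0,1]$ such that
  \begin{enumerate}[(a)]
  \item $(\rho_n,m_n)(0)\wto z_0$;
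  \item $\int\big(\frac12\tr S_n+\kappa\rho_n^2+\frac{\rho_n^n}{n-1}\big)
    \le\cH(z_0)+\frac1{n-1}$ for all $t$;
  \item $\big(p_n(1-\rho_n)-\kappa\big)_+\to0$ in $L^1((0,1)\times\T)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{1.} Fix $n$. Consider the pressure law $\Pi(\rho)=\kappa\rho^2+\rho^n$
  and the energy $\cH_n=\cH+\frac1{n-1}\int\rho^n$, with no upper bound on
  $\rho$. We recall the construction of dissipative solutions; cf.~\cite{BFH}.
  For any datum of mass $M$ with finite $\cH_n$, there are a weakly continuous
  curve $z=(\rho,m)$ on $[0,2]$ issuing from it and measures $R(t)\ge0$,
  $r(t)\ge0$ such that~\eqref{eq:lin} holds with $S=m\otimes m/\rho+R$ and
  $p=\Pi(\rho)+r$, and
  \begin{equation}
    \label{eq:defect}
    \cH_n(z(t))+\tfrac12\tr R(t)(\T)+\tfrac1{n-1}\,r(t)(\T)\le\cH_n(z(0))
    \quad\text{for a.e. }t.
  \end{equation}

  Indeed, smooth the datum by the heat kernel at time $1/N$. Solve the
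  continuity equation exactly, and solve the momentum equation with the viscous
  term $\frac1N\Delta u$ by the Galerkin method, with $u$ a trigonometric
  polynomial of degree at most $N$. The energy inequality bounds $\cH_n$ and,
  for fixed $N$, the norm of $\dv u$ in $L^2_tL^\infty_x$. So the density stays
  bounded away from zero, and the solution $(\rho^N,m^N)$ is global. These
  solutions are bounded in $L^n\times L^{4/3}$ and weakly equicontinuous in time.
  Hence a subsequence converges weakly, uniformly in time, and the viscous term
  tends to zero. Let $R$ and $r$ be the weak-$*$ limits of
  $m^N\otimes m^N/\rho^N-m\otimes m/\rho$ and $\Pi(\rho^N)-\Pi(\rho)$. They are
  nonnegative by convexity, and the energy inequality gives~\eqref{eq:defect}.

  \textbf{2.} We make $r$ small by restarting, a device used, e.g.,
  in~\cite{FJL}. Stop at the first time when
  $\cH_n(z(t))\le\cH_n(z(0))-n^{-2}$. If such times exist, there is a first one,
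  and it is positive, by lower semicontinuity. Start a new dissipative solution
  from the value reached, and repeat. Each restart lowers $\cH_n$ by at least
  $n^{-2}$, so finitely many pieces cover $[0,2]$. The concatenation
  satisfies~\eqref{eq:defect}. Applying~\eqref{eq:defect} to each piece, we also
  get $r(t)(\T)\le1/n$ for a.e. $t$.

  \textbf{3.} Mollify $(\rho,m,S,p)$ by the heat kernel in $x$ and by a
  one-sided kernel in $t$. By Jensen's inequality, this gives a relaxed flow
  satisfying~(b). As the scale tends to zero, its initial value tends weakly to
  $z_0$. The product of the mollified $\Pi(\rho)$ with the positive part of the
  mollified $1-\rho$ tends in $L^1$ to $\Pi(\rho)(1-\rho)_+\le\kappa+1/n$.
  Finally, $r$ contributes at most $1/n$ in $L^1$. Choosing the scale small
  enough for each $n$, we obtain~(a) and~(c).
\end{proof}

\subsection{Local subsolutions}

\begin{proposition}
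  \label{prop:local}
  There is $C_1=C_1(d)$ with the following property. For any state $z_0=z_0^+$
  and any $\eta>0$, there are $\tau\in(0,1)$ and a subsolution on $(0,\tau]$
  with integrable pressure such that
  \[
    z(t)\wto z_0\ \text{ as }t\to0,\qquad
    \cE\le\cH(z_0)+C_1\kappa,\qquad
    \cH(z(\tau))\le\cH(z_0)+\eta\tau .
  \]
\end{proposition}
\begin{proof}
  \textbf{1.} Put $\cH_0=\cH(z_0)$ and take the flows of Lemma~\ref{lem:soft}.
  By~\eqref{eq:crude}, the pressures $p_n$ are bounded in $L^1$. Along a
  subsequence, $p_n\to P$ and $S_n\to S$ weakly as measures on $[0,1]\times\T$,
  and $\rho_n(t)\to\rho(t)$ weakly in $L^2$, uniformly in $t$. Property~(b)
  gives $\limsup_n\|\rho_n(t)\|_n\le1$, so $0\le\rho\le1$. For any smooth field
  $U$ on $\T$,
  \begin{equation}
    \label{eq:mom}
    \int\big(m_n(t)-m_n(0)\big)\cdot U
    =\int_0^t\!\int(S_n:\nabla U+p_n\dv U).
  \end{equation}
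  Hence $m_n(t)\wto m(t)$ for all but countably many $t$. At these times
  $\cH(\rho(t),m(t))\le\cH_0$ and $\|m(t)\|_2^2\le2\cH_0$.

  \textbf{2.} Let $q$ be the restriction of $P$ to $\{0\}\times\T$. We claim
  that $q=0$. By~\eqref{eq:mom}, $m(t)\wto m_0-\nabla q$ as $t\to0$. Thus
  $q\in H^1$ and $K(\rho_0,m_0-\nabla q)\le K(z_0)$. Apply~\eqref{eq:crude} on
  $J=[0,s]$, and let $n\to\infty$ and then $s\to0$. We obtain
  \[
    \int q(1-\varrho)\le C\sqrt{\cH_0}\;
    W_2\big(1+\tfrac14(\rho_0-\varrho),1\big).
  \]
  Letting $\varrho$ run through mollifications of $\rho_0$, we see that
  $q\in\cN(\rho_0)$. Since $z_0=z_0^+$, Lemma~\ref{lem:impact} gives $q=0$.

  \textbf{3.} For a sequence of functions $f_n(t)$ write
  $[f_n]_\tau=\limsup_n\sup_{t\le2\tau}f_n(t)$. For smooth $U$ put
  \[
    G_n^U=\int\big(\tr S_n-2m_n\cdot U+\rho_n|U|^2\big)
    =\int\tr\Big(S_n-\frac{m_n\otimes m_n}{\rho_n}\Big)+\int\rho_n|u_n-U|^2 .
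  \]
  The quantity $G_n^U+2\kappa\|\rho_n-\rho_0\|_2^2$ is the sum of
  $\int(\tr S_n+2\kappa\rho_n^2)$, which is bounded by~(b), and of terms affine
  in $(\rho_n,m_n)$. By Step~2, $P([0,2\tau]\times\T)\to0$ as $\tau\to0$.
  Together with~\eqref{eq:mom}, this lets us pass to the limit in the affine
  terms:
  \[
    \lim_{\tau\to0}\big[G_n^U+2\kappa\|\rho_n-\rho_0\|_2^2\big]_\tau
    \le\int\rho_0|u_0-U|^2 .
  \]
  The right-hand side can be made arbitrarily small. Given $\theta\in(0,1)$, fix
  smooth fields $U$ and $\mu$ with $\int\rho_0|u_0-U|^2\le\theta^2$ and
  $\|\mu-\rho_0U\|_2\le\theta$. Then $\|\mu\|_2\le\sqrt{2\cH_0}+2$ and, as
  $\tau\to0$,
  \begin{equation}
    \label{eq:small}
    \big[\|\rho_n-\rho_0\|_2\big]_\tau=o(1),\qquad
    [G_n^U]_\tau\le\theta^2+o(1).
  \end{equation}

  \textbf{4.} For $a>0$ and $b\in\R^d$, the class of relaxed flows is invariant
  under the transformation that replaces $(\rho,m,S,p)$ by
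  \[
    \big(\rho,\ am+\rho b,\
    a^2S+a(m\otimes b+b\otimes m)+\rho\,b\otimes b,\ a^2p\big)(at,x-tb).
  \]
  This class is also convex. Fix $c\in(0,\frac12]$. Let $a$ be a random variable
  with mean one and a smooth density, bounded by $1/c$ and supported in
  $[1-c,1+c]$. Let $b$ be an independent centered Gaussian vector with
  covariance $c^2\Id$. Transform the $n$-th flow and take the expectation.

  For $0<t\le\frac12$ this amounts to integrating against smooth kernels. So the
  averages converge locally smoothly, as $n\to\infty$, to a relaxed flow
  $(\bar\rho,\bar m,\bar S,\bar p)$. It is a subsolution, because
  $0\le\rho\le1$, $0<M<1$, and the Gaussian density is positive. Its pressure is
  integrable because $P$ is finite. Step~2 shows that
  $(\bar\rho,\bar m)(t)\wto z_0$ as $t\to0$. By Jensen's inequality and
  $\E b=0$,
  \begin{equation}
    \label{eq:avg}
    \cH(\bar\rho,\bar m)\le\int\big(\tfrac12\tr\bar S+\kappa\bar\rho^2\big)
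    \le(1+c)^2\cH_0+\tfrac d2c^2 .
  \end{equation}

  \textbf{5.} Fix $t_0\in(0,\tau]$, where $\tau\le\frac12$. Put $\delta=ct_0$,
  $J=[t_0-\delta,t_0+\delta]$, and
  \[
    \varrho(x)=\E\,\bar\rho(t_0,x+t_0b)=\E\,\rho\big(at_0,x+t_0(b-b')\big),
  \]
  where $b'$ is an independent copy of $b$. Then
  \[
    \int\bar p(1-\bar\rho)(t_0)
    =\lim_n\E\,a^2\!\int p_n(at_0)(1-\varrho)
    \le\frac3\delta\limsup_n\int_J\!\int p_n(1-\varrho).
  \]
  We apply Lemma~\ref{lem:pressure} to the $n$-th flow with these $\varrho$ and
  $\mu$. This is allowed for small $\tau$, since
  $\ell=2\delta\|\dv\mu\|_\infty\le\tau\|\dv\mu\|_\infty$. The four bounds below
  hold after taking $\limsup_n$. In them, $o(1)$ tends to zero with $\tau$,
  \emph{uniformly in $c$ and $t_0$}.

  First, by~(c) and Step~2,
  \[
    \frac1\delta\int_J\!\int p_n\big((1-\rho_n)_++\ell\big)
    \le2\kappa+2\|\dv\mu\|_\infty P([0,2\tau]\times\T)=2\kappa+o(1).
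  \]

  Second, write $m_n-\mu=\rho_n(u_n-U)+(\rho_n-\rho_0)U+(\rho_0U-\mu)$. Using
  $\sigma_n\ge\frac12+\frac14\rho_n$ and~\eqref{eq:small}, we get
  $\sup_J\alpha_n\le C\theta+o(1)$.

  Third, \eqref{eq:small} and the continuity of translations in $L^2$ give
  $\|\varrho-\rho_0\|_2=o(1)$. Hence
  $\sup_J\|\Lambda_n\|_2\le2\sup_J\|\sigma_n-1\|_2=o(1)$ and, uniformly on $J$,
  \[
    \int\Lambda_n(\tr S_n+\|\mu\|_\infty^2)
    \le2G_n^U+\|\Lambda_n\|_2\big(2\|U\|_\infty^2\|\rho_n\|_2
    +\|\mu\|_\infty^2\big)\le2\theta^2+o(1).
  \]

  Fourth, $W_2(\sigma_n(t),1)\to W_2(\sigma(t),1)$, where $\sigma$ is built from
  the limit density $\rho$. By the continuity equation,
  $\rho(t)-\rho(t',\cdot+h)$ is the divergence of a field whose $L^2$ norm is at
  most $\sqrt{2\cH_0}\,|t-t'|+|h|$. Thus~\eqref{eq:BB} gives
  $W_2(\sigma(t),1)\le C\delta(1+\sqrt{\cH_0})$ on $J$.

  Altogether,
  \begin{equation}
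    \label{eq:cost}
    \sup_{0<t\le\tau}\int\bar p(1-\bar\rho)
    \le C\kappa+C\theta(1+\sqrt{\cH_0})+o(1).
  \end{equation}

  \textbf{6.} Choose $\theta$ and then $\tau$ so that the last two terms
  in~\eqref{eq:cost} are at most $\kappa$. This choice does not depend on $c$.
  Now take $c$ so small that the right-hand side of~\eqref{eq:avg} is at most
  $\cH_0+\min\{\kappa,\eta\tau\}$.
\end{proof}

\subsection{Global subsolutions}

Let $0<T\le\infty$. A \emph{chain} of length $T$ issuing from $z_0$ is a
quadruple $(\rho,m,S,P)$ on $[0,T)\times\T$ with the following properties.
\begin{itemize}
\item The density $\rho$ is weakly continuous, and
  $P=p\,dt\,dx+\sum_j\delta_{t_j}\otimes q_j\,dx$ is finite on bounded sets,
  with $q_j\in\cN(\rho(t_j))$.
\item The $t_j$ are the left ends of disjoint bounded open intervals $I_j$ that
  cover $(0,T)$ up to a null set. On each $I_j$, the quadruple $(\rho,m,S,p)$ is
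  a subsolution, and $\cE$ is bounded uniformly in $j$.
\item The identities~\eqref{eq:weak} hold. If $T<\infty$, the test functions
  need not vanish at $T$, and the right-hand sides contain the additional terms
  $\int\rho_T\varphi(T)$ and $\int m_T\cdot\xi(T)$ for some \emph{terminal
    state} $z_T=(\rho_T,m_T)$.
\end{itemize}

\begin{proposition}
  \label{prop:global}
  For any state $z_0$ and any $\bar E>K(z_0^+)$ there is a chain of infinite
  length, issuing from $z_0$, with $\cE\le\bar E$.
\end{proposition}
\begin{proof}
  \textbf{1.} Choose $\kappa$ so that $K(z_0^+)+(C_1+2)\kappa\le\bar E$. Call a
  chain of finite length $T$ \emph{good} if
  \[
    \cE\le\bar E,\qquad \cH(z_T)\le\cH(z_0^+)+\kappa(1-e^{-T}).
  \]
  Every good chain has a strictly longer good extension: apply the impulse that
  turns $z_T$ into $z_T^+$, and then use Proposition~\ref{prop:local} with
  $\eta=\kappa e^{-T-1}$. The same step at $T=0$ produces a good chain.

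  \textbf{2.} Every good chain satisfies
  \begin{equation}
    \label{eq:Pbound}
    (1-M)\,P((0,T)\times\T)\le C\big(\bar ET+\sqrt{\bar E}\big).
  \end{equation}
  To see this, mollify the chain with an even kernel $\zeta$, positive in $x$
  and compactly supported in $t$. Apply~\eqref{eq:crude} with $\varrho\equiv M$
  on a compact interval $J\subset(0,T)$. The first term on the right is at most
  the integral of $(1-\rho)*\zeta*\zeta$ against $P$ over a slightly larger
  interval. As $\zeta$ concentrates, this function tends to $1-\rho$ weakly-$*$
  in $L^\infty$, both in space-time and, by weak continuity, at each time $t_j$.
  So the contribution of the impulses tends to zero by dominated convergence.
  The limit of the remaining part is at most $\iint p(1-\rho)\le\bar ET$.

  \textbf{3.} Consider a sequence of successive good extensions whose lengths
  $T_k$ tend to $T<\infty$. By~\eqref{eq:Pbound}, the pressure of their union is
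  finite. The weak formulation then shows that the terminal states converge
  weakly. Since $\cH$ is lower semicontinuous, the union is a good chain.

  \textbf{4.} We conclude by the ordering argument of~\cite{BB}. Given a good
  chain $y_k$, let $s_k$ be the supremum of the lengths of its good extensions.
  Choose such an extension $y_{k+1}$ of length $T_{k+1}\ge\min\{k,s_k\}-1/k$. If
  $T_k\to T<\infty$, then Steps~3 and~1 give $\tau>0$ with $s_k\ge T+\tau$ for
  all $k$, a contradiction. Hence $T_k\to\infty$, and the union is the required
  chain.
\end{proof}

\section{Existence}
\label{sec:existence}

We now restore the exclusion relation and remove the Reynolds stress.

\begin{proposition}
  \label{prop:real}
  Let $(\rho,m,S,p)$ be a subsolution with integrable pressure on a bounded open
  interval $I$. Let $E$ be a bounded continuous function with $E>\cE$ on $I$.
  Then there are functions $\tilde\rho,\tilde m,\pi$ on $I\times\T$ such that
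  \begin{enumerate}[(i)]
  \item $0<\tilde\rho\le1$, $0\le\pi\le p$ and $(1-\tilde\rho)\pi=0$;
  \item $K(\tilde\rho(t),\tilde m(t))=E(t)$ for a.e. $t\in I$;
  \item the difference between
    $(\tilde\rho,\tilde m,\tilde m\otimes\tilde m/\tilde\rho,\pi)$ and
    $(\rho,m,S,p)$, extended by zero, solves~\eqref{eq:lin} on $\R\times\T$, and
    $\tilde\rho(t)-\rho(t)\wto0$ at both ends of $I$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Put $u=m/\rho$, $R=S-\rho u\otimes u\ge0$ and $\cL f=\partial_tf+\dv(fu)$. Call
  a family $f_\lambda(t,x)$ \emph{negligible} if it is bounded in
  $L^\infty_tL^{2d}_x$ and $f_\lambda(t)\wto0$ uniformly in $t$ as
  $\lambda\to\infty$. The operator $\nabla^2\Delta^{-1}$ preserves this
  property. By the compact embedding $W^{1,2d}\subset C^0$, the operators
  $\nabla\Delta^{-1}$ and $\cR$ turn it into uniform convergence to zero.

  \textbf{1.} Take a diffeomorphism $\Theta_0\colon I\to\R$ and put
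  $\Theta=\Theta_0(t)+\frac14\sin2\pi x_1$. The sets
  \[
    O_k=\{k<\Theta<k+1,\ x_2\notin\mathbb Z,\ \rho>\tfrac12\},
    \qquad k\in\mathbb Z,
  \]
  are open and disjoint. Their time projections lie in the compact intervals
  $J_k=\Theta_0^{-1}([k-\frac14,k+\frac54])$, and each $t$ belongs to at most
  two of these. Choose $\zeta_k,\chi_k\in C_c^\infty(O_k;[0,1])$ with $\chi_k=1$
  on the support of $\zeta_k$. The measure of $\{x\colon|\Theta(t,x)-k|<s\}$
  tends to zero with $s$, uniformly in $t$. Also, $p\le4p(1-\rho)$ on
  $\{\rho\le\frac34\}$. So, given any positive continuous function $\epsilon$ on
  $I$, we can arrange that
  \begin{equation}
    \label{eq:cut}
    \int p\Big(1-\sum_k\zeta_k\Big)\le4\int p(1-\rho)+\epsilon(t),
    \qquad t\in I.
  \end{equation}
  Choose also smooth functions $\psi_k(x)\ge0$ with $\int\psi_k=1$, supported so
  close to $\{x_2=0\}$ that they vanish on the supports of
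  $\chi_{k-1},\chi_k,\chi_{k+1}$.

  \textbf{2.} Take $g\in C_c^\infty(-\frac12,\frac12)$ with $0\le g\le\frac32$
  and integral one. For $\frac12<\varrho<1$, let $h(\varrho,\cdot)$ be the
  $1$-periodic function given by
  \[
    h(\varrho,s)=1-\varrho-\frac12\,g\Big(\frac{s}{2(1-\varrho)}\Big),
    \qquad |s|\le\frac12 .
  \]
  It is smooth and has zero mean in $s$. Moreover, $\frac14\le\varrho+h\le1$,
  and $\varrho+h=1$ when $\dist(s,\mathbb Z)\ge1-\varrho$.

  Let $\varphi\colon I\times\T\to\R/\mathbb Z$ be the first coordinate of the
  inverse flow of $u$, so that $\partial_t\varphi+u\cdot\nabla\varphi=0$. For
  large integers $\lambda_k$ put
  \[
    r_k=\chi_kh(\rho,\lambda_k\varphi)
    -\psi_k\int\chi_kh(\rho,\lambda_k\varphi),\qquad
    w_k=-\nabla\Delta^{-1}\cL r_k-\int r_ku .
  \]
  Then $\partial_tr_k+\dv(r_ku+w_k)=0$, and both $r_k$ and $r_ku+w_k$ have zero
  mean.

  The operator $\cL$ does not differentiate the phase $\lambda_k\varphi$. Hence,
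  by the Riemann--Lebesgue lemma, $r_k$, $\cL r_k$ and $\cL^2r_k$ are negligible
  as $\lambda_k\to\infty$. In particular, $w_k\to0$ uniformly. Since
  $\partial_t\cL r_k=\cL^2r_k-\dv(u\,\cL r_k)$, the family $\partial_tw_k$ is
  negligible as well. So is the field of zero mean
  \[
    F_k:=\partial_t(r_ku+w_k)+\dv(r_ku\otimes u)
    =(\cL r_k)u+r_k(\partial_tu+u\cdot\nabla u)+\partial_tw_k .
  \]

  \textbf{3.} Define the locally finite sums
  \begin{gather*}
    \tilde\rho=\rho+\sum r_k,\qquad w=\sum w_k,\qquad m^*=\tilde\rho u+w,\\
    Z=\sum\cR F_k+u\otimes w+w\otimes u+\frac{w\otimes w}{\tilde\rho},\qquad
    \pi=p\sum\zeta_k\,
    \omega\Big(\frac{\dist(\lambda_k\varphi,\mathbb Z)}{1-\rho}\Big),
  \end{gather*}
  where $\omega(s)=\min\{1,(s-1)_+\}$. By construction,
  \[
    \partial_t\tilde\rho+\dv m^*=0,\qquad
    \partial_tm^*+\dv\Big(\frac{m^*\otimes m^*}{\tilde\rho}
    +R+(p-\pi)\Id-Z\Big)+\nabla\pi=0 .
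  \]
  For large $\lambda_k$, property~(i) follows from the properties of $h$ and
  $\psi_k$. The mean over $s$ of $1-\omega(\dist(s,\mathbb Z)/(1-\rho))$ is at
  most $4(1-\rho)$. By~\eqref{eq:cut}, we can therefore take the $\lambda_k$ so
  large that, for all $t\in I$,
  \[
    \int(p-\pi)\le8\int p(1-\rho)+2\epsilon(t),\qquad
    \|Z(t)\|_\infty+\big|K(\tilde\rho,m^*)-K(\rho,m)\big|\le\epsilon(t).
  \]
  We also require that $r_k$ and $r_ku+w_k$ have $H^{-1}$ norms at most
  $2^{-|k|}$ at all times. Then $\tilde\rho-\rho$ and $m^*-m$ tend weakly to
  zero at the ends of $I$.

  \textbf{4.} Put
  \[
    R^*=R+(p-\pi)\Id-Z+\gamma(t)\Id,\qquad
    S^*=m^*\otimes m^*/\tilde\rho+R^*,
  \]
  where the continuous function $\gamma$ is defined by $\frac12\int\tr S^*=E$.
  Then $\frac d2\gamma\ge E-\cE-C\epsilon$. If $\epsilon$ is a small multiple of
  $E-\cE$, it follows that $R^*>0$. The quadruple $(\tilde\rho,m^*,S^*,\pi)$
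  solves~\eqref{eq:lin} and is integrable on $I\times\T$. By Step~3, its
  difference from $(\rho,m,S,p)$, extended by zero, solves~\eqref{eq:lin} on
  $\R\times\T$.

  Finally, split $I$ into countably many compact intervals, apply
  Lemma~\ref{lem:nash} to $(\tilde\rho,m^*,R^*)$ on each of them, and put
  $\tilde m=m^*+v$. Then $\tilde m\otimes\tilde m/\tilde\rho=S^*+Y$ with
  $\int Y=0$, which gives~(ii). Since $E$ is bounded, the corrections are
  summable in $L^1$, and~(iii) follows.
\end{proof}

\begin{proof}[Proof of assertions $(1)$ and $(3)$]
  Take $\bar E\in(K(z_0^+),E)$ and a chain from Proposition~\ref{prop:global}.
  Apply Proposition~\ref{prop:real} on each $I_j$ and keep the impulses $q_j$.
  The corrections are summable in $L^1_{\rm loc}$, so~\eqref{eq:weak} remains
  valid. By the continuity equation, the new density has a weakly continuous
  representative. By~(iii), it equals $\rho(t_j)$ at $t_j$, so the impulses are
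  still admissible. This proves~(1).

  If $z_0^+\ne z_0$, then $K(z_0^+)<K(z_0)$, and we may take $E=K(z_0)$. To prove
  density, modify a given state on a small ball centered at $x_0$ by setting
  $\rho=1$ and $m=x_0-x$ there. For any smooth nonzero $q\ge0$ supported in the
  ball, $\int m\cdot\nabla q=d\int q>0$. So a small multiple of $q$ lowers the
  energy, and $z^+\ne z$.
\end{proof}

\section{Removing the excess of energy}
\label{sec:energy}

\subsection{Slowing down}

\begin{proof}[Proof of assertion $(2)$]
  A Galilean transformation changes the energy of a solution by a constant, so
  we may assume that $\int m_0=0$. Put $K_0=K(z_0)$. If $K_0=0$, the stationary
  solution will do. Let $K_0>0$.

  Fix a smooth nondecreasing function $\chi$ with $\chi(0)=0$ and $\chi=1$ on
  $[\epsilon/2,\infty)$. For $\beta\in(0,1)$, define $\vartheta$ by
  $\vartheta(0)=0$ and $\vartheta'=1-\beta\chi$. Take an infinite chain with
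  $\cE\le\bar E$, where $\bar E\in(K_0,K_0+1)$. Its total momentum is zero. So
  Lemma~\ref{lem:positive} gives a field $B\ge0$ with
  $\dv B=-\vartheta''\,m\circ\vartheta$. The quadruple
  \[
    \big(\rho\circ\vartheta,\ \vartheta'\,m\circ\vartheta,\
    \vartheta'^2\,S\circ\vartheta+B,\ \vartheta'^2\,p\circ\vartheta\big),
  \]
  with the impulses $\vartheta'q_j$ at the times $\vartheta^{-1}(t_j)$, is again
  a chain issuing from $z_0$. Its energy is at most
  \[
    \vartheta'^2\bar E+C\beta\chi'\sqrt{K_0+1}.
  \]
  Choose $\beta$ so that the last term is less than $\epsilon/2$. Then choose
  $\bar E<K_0+\epsilon/2$ with $(1-\beta)^2\bar E<K_0$. The energy of the new
  chain is less than $K_0+\epsilon$ everywhere, and less than $K_0$ for
  $t\ge\epsilon/2$. We conclude as in the proof of~(1), using a continuous
  nonincreasing function $E$ equal to $K_0+\epsilon$ on $[0,\epsilon/2]$ and to
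  $K_0$ on $[\epsilon,\infty)$.
\end{proof}

\subsection{The first contact}

Let $z_0$ be smooth with $0<\rho_0<1$. The classical solution is the free flight
$y\mapsto y+tu_0(y)$, with density $\rho_0/\det(\Id+t\nabla u_0)$. It stays below
the constraint until the first time $T$ at which
\[
  F(t,y)=\det(\Id+t\nabla u_0(y))-\rho_0(y)
\]
has a zero. If the constraint is ignored, it remains smooth slightly beyond $T$.
We call $z_0$ \emph{nondegenerate} if $T<\infty$, the function $F(T,\cdot)$ has
a single zero $y^*$, and $\partial_tF<0$, $D_y^2F>0$ at $(T,y^*)$.

\begin{proof}[Proof of assertion $(4)$]
  \textbf{1.} Nondegeneracy is stable under small perturbations. To see that it
  is dense, first perturb $u_0$ so that $\dv u_0\not\equiv0$. The coefficients
  of the positive powers of $t$ in the determinant have zero mean. So the highest
  nontrivial one is negative somewhere, and $T<\infty$. Next, by Sard's theorem,
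  add a small constant to $\rho_0$ so that $0$ is a regular value of $F$. At a
  zero $y^*$ of $F(T,\cdot)\ge0$ we have $\nabla_yF=0$, and hence
  $\partial_tF<0$. Finally, subtract from $\rho_0$ a small positive multiple of
  $\sum_i\sin^2\pi(y_i-y_i^*)$.

  \textbf{2.} Let $z_0$ be nondegenerate, and let $(\rho,u)$ be the free
  solution. After a translation and a Galilean transformation, the contact
  occurs at $(t,x)=(0,0)$, and $u(0,0)=0$. Let $K_0$ be the energy in this frame.
  In suitable orthonormal coordinates near the origin,
  \[
    1-\rho=Q(x)-\nu t+O(|x|^3+t|x|+t^2),\qquad Q=\sum Q_ix_i^2,
  \]
  where $Q_i>0$ and $\nu=-\dv u(0,0)>0$.

  It suffices to construct a subsolution on some interval $(0,\tau]$, with
  bounded pressure and $\cE<K_0$, that issues from the state at the contact.
  Indeed, we can continue it by Proposition~\ref{prop:global} with some
  $\bar E<K_0$, and then apply Proposition~\ref{prop:real} with $E\equiv K_0$.

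  \textbf{3.} For $s>0$, let $h_i(s)$ be the positive root of
  $\nu(h_i+2h_i^2/s)=Q_i$. The ratio $\sum h_i(s)/s$ tends to $\infty$ as
  $s\to0$ and to $0$ as $s\to\infty$. So we can choose $s$ with $s=\sum h_i$.
  Put
  \[
    h(x)=\sum h_ix_i^2,\qquad \psi^0(t,x)=\frac{\nu}{4s}\,(t-h(x))_+^2 .
  \]
  This function solves an obstacle problem, like the displacement potential in
  the theory of water impact~\cite{HOW}. Indeed, a direct computation gives
  \[
    Q-\nu t-\Delta\psi^0=(Q-\nu t)\mathbf 1_{\{h>t\}}\ge0,\qquad
    -\Delta\psi^0_t=\nu\ \text{ on }\{h<t\},
  \]
  where the subscript $t$ denotes the time derivative. In particular,
  $\nu\int\psi^0_t=\int|\nabla\psi_t^0|^2$, the integrals being over $\R^d$.

  Let $\psi(t,x)=\E\,\psi^0(at,x)$, where $a$ has a smooth density supported in
  $[1,1+c]$. Then $\psi=t^2\Psi(x/\sqrt t)$ with $\Psi\in C_c^\infty(\R^d)$, and
  \[
    \psi_{tt}\ge0,\qquad V:=Q-\nu t-\Delta\psi\ge\nu(\E a-1)\,t>0 .
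  \]
  By scaling,
  \[
    \int\Big(\frac12|\nabla\psi_t|^2-\nu\psi_t+4d\,\psi_{tt}V\Big)
    =-c_*\,t^{1+d/2}
  \]
  for some constant $c_*$. As $c\to0$, dominated convergence gives
  $c_*\to\frac12\int|\nabla\psi^0_t(1)|^2>0$. We fix $c$ with $c_*>0$.

  \textbf{4.} From now on, all corrections are supported in a ball
  $|x|\le L\sqrt t$, and the constants in $O(\cdot)$ may depend on the data. We
  take $L$ so large that $\rho<1$ outside this ball for small $t$. Put
  \[
    w=-\nabla\psi_t,\qquad N=u\otimes w+w\otimes u+w\otimes w,\qquad
    \Xi(t)=\int_0^t(t-t')N(t')\,dt' .
  \]
  In the ball, $\nabla^ku$ and $\nabla^kw$ are $O(t^{(1-k)/2})$, so
  $\nabla^kN=O(t^{1-k/2})$. Hence $\Xi$ is of class $C^3$ for $t>0$, and
  $\partial_t^l\nabla^k\Xi=O(t^{3-l-k/2})$ for $k+l\le3$. Using mollification and
  a partition of unity in time, we replace $\Xi$ by a symmetric field that is
  smooth for $t>0$ and differs from it by $O(t^3)$, together with all
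  derivatives of order at most three. Define
  \[
    \hat\rho=\rho+\Delta\psi+\dv\dv\Xi,\qquad
    \hat m=\rho u+w-\dv\Xi_t,\qquad \hat p=\psi_{tt}.
  \]
  These functions solve~\eqref{eq:lin} with the stress
  $\rho u\otimes u+\Xi_{tt}$. In the ball, $1-\hat\rho=V+O(t^{3/2})$. So
  $0<\hat\rho<1$ everywhere for small $t>0$.

  In the ball we also have $\rho,\hat\rho=1+O(t)$ and $\hat m=u+w+O(t^{3/2})$,
  and a space derivative multiplies these error bounds by $t^{-1/2}$. Therefore
  \[
    Z:=\rho u\otimes u+\Xi_{tt}-\hat m\otimes\hat m/\hat\rho=O(t^2),\qquad
    \nabla Z=O(t^{3/2}).
  \]
  Lemma~\ref{lem:positive} gives $B\ge0$ with $\dv B=\dv Z$ and
  $\int\tr B=O(t^{(d+3)/2})$. Thus
  $(\hat\rho,\hat m,\hat m\otimes\hat m/\hat\rho+B,\hat p)$ is a subsolution.
  Since $\frac12\int\tr N=\int(\psi_t\dv u+\frac12|\nabla\psi_t|^2)$ and
  $\dv u=-\nu+O(\sqrt t)$ in the ball, its energy is
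  \[
    \cE(t)=K_0-c_*\,t^{1+d/2}+O(t^{(d+3)/2}).
  \]
  This is less than $K_0$ for small $t>0$, as required.
\end{proof}

\appendix

\section{Removing a positive Reynolds stress}

The next lemma is a simple $L^2$ version of the convex integration results of
De~Lellis and Sz\'ekelyhidi~\cite{DLS} and of Chen, Vasseur and Yu~\cite{CVY}.

\begin{lemma}
  \label{lem:nash}
  Let $d\ge2$, let $J$ be a compact interval, and let $0<\rho\le1$, $m$ and
  $R>0$ be continuous on $J\times\T$. Then there is $v\in L^2(J\times\T)$ such
  that $v$ and
  \[
    Y=\frac{(m+v)\otimes(m+v)-m\otimes m}{\rho}-R,
  \]
  extended by zero, satisfy $\dv v=0$ and $\partial_tv+\dv Y=0$ on $\R\times\T$.
  Moreover, $\int Y(t)=0$ for a.e. $t$.
\end{lemma}
\begin{proof}
  \textbf{1.} Split $J\times\T$ into small boxes. In each box, let
  $\bar\rho,\bar u,\bar R$ be the values of $\rho,m/\rho,R$ at the center. Let
  $g\ge\tr\bar R/d$ be the largest eigenvalue of $\bar R$, let $e$ be a
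  corresponding unit eigenvector, and take a unit vector $\xi\perp e$. Choose a
  smooth cutoff $0\le\chi\le1$, compactly supported in the box, such that the
  mean of $\chi^2$ is at least $\frac34$. Put
  \begin{gather*}
    f=\lambda^{-1}\chi\sin\big(\lambda\,\xi\cdot(x-t\bar u)\big),\qquad
    v=\sqrt{\bar\rho g/2}\;(e\,\partial_\xi f-\xi\,\partial_ef),\\
    Y=\bar u\otimes v+v\otimes\bar u
    -\cR\big(\partial_tv+\bar u\cdot\nabla v\big).
  \end{gather*}
  This pair solves the linear system, and $\int Y=0$. The argument of $\cR$ is
  bounded and tends weakly to zero as $\lambda\to\infty$, uniformly in time. So
  the last term of $Y$ tends to zero uniformly.

  Let $(v_1,Y_1)$ be the sum of these pairs over all boxes. In each box,
  \[
    R_1:=R+Y_1-\frac{(m+v_1)\otimes(m+v_1)-m\otimes m}{\rho}
  \]
  is arbitrarily close, uniformly, to
  $\bar R-\frac g2\chi^2\cos^2(\lambda\xi\cdot(x-t\bar u))\,e\otimes e
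  \ge\frac12\bar R$, provided the boxes are small and then $\lambda$ is large.
  Hence we can ensure that
  \[
    R_1>0,\qquad \iint\tr R_1\le\Big(1-\frac1{8d}\Big)\iint\tr R,\qquad
    \iint|v_1|^2\le\iint\tr R .
  \]

  \textbf{2.} Repeat the construction with $m+v_1$ and $R_1$, and so on. Then
  $R_k\to0$ in $L^1$ geometrically, and $\sum v_k$ converges in $L^2$ to some
  $v$. By telescoping, $\sum Y_k$ converges in $L^1$ to the field $Y$ of the
  statement.
\end{proof}

\section{A nonnegative solution of the divergence equation}

\begin{lemma}
  \label{lem:positive}
  For any smooth field $f$ on $\T$ with $\int f=0$, there is a continuous
  symmetric field $B\ge0$ with $\dv B=f$ and $\int\tr B\le C\|f\|_1$. If $f$
  depends continuously on time, so does $B$.
\end{lemma}
\begin{proof}
  It is enough to treat one component, say $f=g\,e_1$. Let $g_0=g$, and let
  $g_i$ be the average of $g$ over $x_1,\dots,x_i$, so that $g_d=0$. Let $h_i$
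  be the same average of $2|g|$. The primitive $G_i$ of $g_{i-1}-g_i$ in $x_i$,
  vanishing at $x_i=0$, is periodic, depends only on $x_i,\dots,x_d$, and
  satisfies $|G_i|\le h_i$. Put
  \[
    B=(G_1+h_1)\,e_1\otimes e_1+\sum_{i=2}^d
    \big[G_i(e_1\otimes e_i+e_i\otimes e_1)
    +h_i(e_1\otimes e_1+e_i\otimes e_i)\big].
  \]
  Each summand is nonnegative. Since $h_i$ does not depend on $x_1$ or $x_i$, we
  get $\dv B=\sum_i(g_{i-1}-g_i)e_1=f$. Finally, $\int h_i=2\|g\|_1$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Ber02}
F.~Berthelin. Existence and weak stability for a pressureless model with
unilateral constraint. \emph{Math. Models Methods Appl. Sci.}, 12:249--272, 2002.

\bibitem{Ber17}
F.~Berthelin. Theoretical study of a multidimensional pressureless model with
unilateral constraint. \emph{SIAM J. Math. Anal.}, 49:2287--2320, 2017.

\bibitem{BP}
R.~Bianchini and C.~Perrin. Soft congestion approximation to the one-dimensional
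constrained Euler equations. arXiv:2005.13214, 2020.

\bibitem{BBCR}
F.~Bouchut, Y.~Brenier, J.~Cortes, and J.-F. Ripoll. A hierarchy of models for
two-phase flows. \emph{J. Nonlinear Sci.}, 10:639--660, 2000.

\bibitem{BFH}
D.~Breit, E.~Feireisl, and M.~Hofmanov\'a. Solution semiflow to the isentropic
Euler system. \emph{Arch. Ration. Mech. Anal.}, 235:167--194, 2020.

\bibitem{BB}
H.~Brezis and F.~E. Browder. A general principle on ordered sets in nonlinear
functional analysis. \emph{Adv. Math.}, 21:355--364, 1976.

\bibitem{CVY}
R.~M. Chen, A.~F. Vasseur, and C.~Yu. Global ill-posedness for a dense set of
initial data to the isentropic system of gas dynamics. \emph{Adv. Math.},
393:108057, 2021.

\bibitem{CE}
D.~Cordero-Erausquin. Sur le transport de mesures p\'eriodiques.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:199--202, 1999.

\bibitem{DLS}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria for weak
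solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.},
195:225--260, 2010.

\bibitem{DMS}
S.~Di~Marino, B.~Maury, and F.~Santambrogio. Measure sweeping processes.
\emph{J. Convex Anal.}, 23:567--601, 2016.

\bibitem{FJL}
E.~Feireisl, A.~J\"ungel, and M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a. Maximal
dissipation and well-posedness of the Euler system of gas dynamics.
arXiv:2501.05134, 2025.

\bibitem{Adm}
Global existence of admissible weak solutions for the incompressible Euler
equations. Preprint, arXiv:2612.15427, 2026.

\bibitem{HOW}
S.~D. Howison, J.~R. Ockendon, and S.~K. Wilson. Incompressible water-entry
problems at small deadrise angles. \emph{J. Fluid Mech.}, 222:215--230, 1991.

\bibitem{LM}
P.-L. Lions and N.~Masmoudi. On a free boundary barotropic model.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:373--410, 1999.

\bibitem{Loeper}
G.~Loeper. On the regularity of the polar factorization for time dependent maps.
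\emph{Calc. Var. Partial Differential Equations}, 22:343--374, 2005.

\bibitem{MP}
N.~Maltugueva and N.~Pogodaev. Modeling of crowds in the regions with moving
obstacles via measure sweeping processes. arXiv:2007.04605, 2020.

\bibitem{MauryPreux}
B.~Maury and A.~Preux. Pressureless Euler equations with maximal density
constraint: a time-splitting scheme. In \emph{Topological Optimization and
  Optimal Transport}. De Gruyter, Berlin, 2017.

\bibitem{MRS}
B.~Maury, A.~Roudneff-Chupin, and F.~Santambrogio. A macroscopic crowd motion
model of gradient flow type. \emph{Math. Models Methods Appl. Sci.},
20:1787--1821, 2010.

\bibitem{PerrinSurvey}
C.~Perrin. An overview on congestion phenomena in fluid equations.
\emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, Expos\'e VI, 2018.

\bibitem{Perrin26}
C.~Perrin. Microscopic derivation of the one-dimensional constrained Euler
equations. arXiv:2604.02844, 2026.

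\bibitem{PZ}
C.~Perrin and E.~Zatorska. Free/congested two-phase model from weak solutions to
multi-dimensional compressible Navier--Stokes equations.
\emph{Comm. Partial Differential Equations}, 40:1558--1589, 2015.

\bibitem{Serre}
D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{SW}
L.~Sz\'ekelyhidi, Jr. and E.~Wiedemann. Young measures generated by ideal
incompressible fluid flows. \emph{Arch. Ration. Mech. Anal.}, 206:333--366, 2012.

\bibitem{Wie}
E.~Wiedemann. Existence of weak solutions for the incompressible Euler
equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:727--730,
2011.

\end{thebibliography}
}

\end{document}
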